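\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[algo2e,boxruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rsum}{r_{\mathrm{sum}}}
\newcommand{\rmax}{r_{\mathrm{max}}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof for Weighted Matroid Intersection\\ under Rank Sum Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted matroid intersection is usually solved by querying the two matroids separately. B\'erczi, Kir\'aly, Yamaguchi, and Yokoi proved that it remains solvable in strongly polynomial time when only the sum of the two rank functions can be queried. Their proof simulates the Bellman--Ford algorithm on an exchangeability graph that is never constructed.

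We give a short proof by showing that the relevant part of the graph can be constructed. A breadth-first search from a source detects the arcs that lead to the next layer. Every other arc that it needs is obtained by a subtraction, since the oracle reveals the number of arcs between any two vertices. The weights play no role in this step, and the classical algorithm does the rest. The method also reduces the number of oracle calls to $O(n^2)$ per augmentation on a ground set of size $n$.

\bigskip
\noindent\textbf{Keywords:} Matroid intersection, Rank sum oracle, Exchangeability graph, Breadth-first search
\end{abstract}

\section{Introduction}\label{sec:intro}

Many problems of combinatorial optimization, such as finding optimal bipartite matchings and arborescences, ask for a heaviest set that is independent in two matroids. The theory of this problem goes back to Edmonds~\cite{edmonds1970}, and efficient algorithms are due to Edmonds~\cite{edmonds1979}, Lawler~\cite{lawler1975}, Iri and Tomizawa~\cite{iri1976}, and Frank~\cite{frank1981}, among others. The standard method repeatedly augments a common independent set along a cheapest path in its exchangeability graph. The direction of an arc in this graph records which matroid it comes from, so the usual construction needs an oracle for each matroid.

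B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{bkyy} asked what can be done with less information. One of their models is the \emph{rank sum oracle}, which returns only the sum of the two ranks of a set. This is the oracle one obtains by viewing matroid intersection as a case of polymatroid matching, a problem that needs exponentially many queries in general~\cite{jensen1982,lovasz1981}. Their main theorem is that this oracle suffices for weighted matroid intersection.

The obstacle is that the rank sum does not determine the exchangeability graph. For instance, if an instance is a direct sum, then interchanging the two matroids on one summand reverses a part of the graph and changes no answer of the oracle. The algorithm of~\cite{bkyy} therefore runs the Bellman--Ford method implicitly, asking the oracle whether a currently cheapest path can be extended. Such a path may have shortcuts, so the answers are hard to interpret. They are justified, within an induction on the rounds of the method, by superimposing perfect matchings, decomposing the result into paths and cycles, and comparing costs~\cite[Section~4.2]{bkyy}. We are not aware of another proof.

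Later work has concerned the \emph{minimum rank oracle}. B\'ar\'asz, B\'erczi, Kir\'aly, Oki, Yamaguchi, and Yokoi~\cite{barasz} solve the unweighted problem in that model by building a supergraph of the exchangeability graph with the same shortest augmenting paths. Oki~\cite{oki} recently settled the weighted problem, using an extended formulation and linear programming. Neither the minimum rank oracle nor the rank sum oracle can simulate the other~\cite[Section~3]{bkyy}.

\paragraph{Our results}
We give a short proof of the main theorem of~\cite{bkyy}. Throughout, $n$ is the size of the ground set.

\begin{theorem}[{B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite[Theorem~1.1]{bkyy}}]\label{thm:main}
Given the rank sum oracle of two matroids and real weights on their ground set, one can find in strongly polynomial time a maximum-weight common independent set of each feasible size, and hence also one of maximum weight overall.
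\end{theorem}

The proof rests on a statement that involves no weights. The exchangeability graph is taken here without arcs that enter sources or leave sinks; see Definition~\ref{def:graph}.

\begin{theorem}\label{thm:graph}
Given a common independent set and a source $s$ of its exchangeability graph, the subgraph induced by the vertices reachable from $s$, together with the sinks it contains, can be computed in polynomial time with $O(n^2)$ calls to the rank sum oracle.
\end{theorem}

The idea is to explore the graph only along paths with the fewest arcs. These have no shortcuts, so it is easy to test whether they extend. In this way we see only the arcs that point away from $s$, while a cheapest path may also need arcs that point back. However, the oracle tells us whether two vertices are joined by zero, one, or two arcs. Once the forward direction is known, the backward direction follows by subtraction.

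Several ingredients come from earlier work. Our extension test is essentially the pair of conditions $(*)$ and $(**)$ in~\cite[Algorithm~3]{bkyy}. Searching from every source and sink without telling them apart is also an idea of~\cite{bkyy}, and an oracle-driven breadth-first search appears in~\cite[Section~5.1]{bkyy} for the unweighted problem with a partition matroid. The argument for paths without shortcuts is classical~\cite{krogdahl1977,lawler1975}. What is new is the subtraction step and the resulting Theorem~\ref{thm:graph}, which together remove the weighted analysis of~\cite[Section~4.2]{bkyy}. Beyond elementary matroid theory and standard shortest path algorithms, we quote only the textbook augmentation theorem.

The construction has two further consequences. The first improves on the $O(kn^3)$ calls that a direct count gives for augmenting a set of size $k\ge1$ in~\cite{bkyy}. The second recovers~\cite[Theorem~1.4]{bkyy}.

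\begin{theorem}\label{thm:more}
The algorithm of Theorem~\ref{thm:main} can be implemented with $O(n^2)$ oracle calls per augmentation. It can also be run with a common independence oracle and a maximum rank oracle in place of the rank sum oracle.
\end{theorem}

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and recalls the augmentation theorem. Theorems~\ref{thm:graph} and~\ref{thm:main} are proved in Section~\ref{sec:sum}, and Theorem~\ref{thm:more} in Section~\ref{sec:more}. Section~\ref{sec:conclusion} closes with an open question.

\section{Preliminaries}\label{sec:prelim}

We use the standard terminology of~\cite{oxley,schrijver}. For $i=1,2$, let $\bM_i=(E,\cI_i)$ be a matroid with rank function $r_i$ and closure operator $\cl_i$, and let $n=|E|$. The \textbf{rank sum oracle} returns $\rsum(X)\coloneqq r_1(X)+r_2(X)$ for $X\subseteq E$. If $I\in\cI_i$ and $x\in\cl_i(I)\setminus I$, then $C_i(I,x)$ is the unique circuit of $\bM_i$ in $I+x$, including $x$ itself. We write $\triangle$ for symmetric difference, and identify paths and cycles with their vertex sets when convenient.

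\begin{definition}[Exchangeability Graph]\label{def:graph}
Let $I\in\cI_1\cap\cI_2$. The elements of $S_I\coloneqq E\setminus\cl_1(I)$ are the \textbf{sources}, and those of $T_I\coloneqq E\setminus\cl_2(I)$ are the \textbf{sinks}. The \textbf{exchangeability graph} $D[I]$ is the bipartite digraph with sides $I$ and $E\setminus I$ in which, for $y\in I$ and $x\in E\setminus I$,
\begin{align*}
(y,x)\text{ is an arc}&\iff x\notin S_I\text{ and }y\in C_1(I,x),\\
(x,y)\text{ is an arc}&\iff x\notin T_I\text{ and }y\in C_2(I,x).
\end{align*}
We put $a(u,v)=1$ if $(u,v)$ is an arc and $a(u,v)=0$ otherwise. Two vertices are \textbf{opposite} if exactly one of them belongs to $I$.
\end{definition}

Thus no arc enters a source, and no arc leaves a sink. Adding all arcs from $I$ to $S_I$ and from $T_I$ to $I$ gives the graph used in~\cite{schrijver}, which we denote by $\overline D[I]$.

Let $w\colon E\to\RR$. A common independent set $I$ is \textbf{extreme} if no common independent set of the same size has larger weight. The \textbf{cost} of a path or cycle $P$ is $c(P)\coloneqq w(P\cap I)-w(P\setminus I)$. A path is \textbf{optimal} in a family of paths if it minimizes $(c(P),|P|)$ lexicographically. Paths with a single vertex are allowed.

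\begin{theorem}[{see~\cite[Sections~41.2 and~41.3]{schrijver}}]\label{thm:classical}
Let $I$ be extreme. Then $\overline D[I]$ has no cycle of negative cost. If it has no $S_I$--$T_I$ path, then $I$ is a common independent set of maximum size. Otherwise, for every optimal $S_I$--$T_I$ path $P$, the set $I\triangle P$ is an extreme common independent set of size $|I|+1$.
\end{theorem}

The added arcs are not needed. This is also observed in~\cite[Lemma~4.1]{bkyy}, and we include the argument for completeness.

\begin{lemma}\label{lem:classical}
Theorem~\ref{thm:classical} holds with $D[I]$ in place of $\overline D[I]$.
\end{lemma}

\begin{proof}
As $D[I]$ is a subgraph of $\overline D[I]$, it is enough to show that an optimal $S_I$--$T_I$ path $P$ of $\overline D[I]$ uses no added arc. Suppose that $P$ enters a source from $y\in I$. The arc from $y$ to the first vertex of $P$ closes the part of $P$ up to $y$ into a cycle, so this part has nonnegative cost. Removing it leaves a shorter $S_I$--$T_I$ path of no greater cost, a contradiction. Arcs leaving sinks are excluded symmetrically.
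\end{proof}

\section{Matroid Intersection under Rank Sum Oracle}\label{sec:sum}

In Sections~\ref{sec:search} and~\ref{sec:correct}, fix a common independent set $I$ of size $k$ and a source $s\in S_I$. Let $\dist(v)$ be the least number of arcs on an $s$--$v$ path in $D[I]$, or $\infty$ if there is no such path. The word \textbf{shortest} always refers to the number of arcs.

\subsection{Reconstructing the Exchangeability Graph}\label{sec:search}

Algorithm~\ref{alg:search} is a breadth-first search from $s$. It stores a path $P_v$ for each discovered vertex $v$. When it scans $v$, it computes $a(v,z)$ for every $z$ opposite to $v$ by one of two rules. If $z$ has already been scanned, it uses the \textbf{subtraction rule}
\begin{equation}\label{eq:subtract}
a(v,z)=\rsum(I\triangle\{v,z\})-\rsum(I\cup\{v,z\})+2-a(z,v).
\end{equation}
Otherwise it uses the \textbf{extension rule}
\begin{equation}\label{eq:extend}
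a(v,z)=1\iff\rsum\bigl(I\triangle(P_v+z)\bigr)=
\begin{cases}
2k&\text{if }z\in I,\\
\rsum(I+z)+1&\text{if }z\notin I.
\end{cases}
\end{equation}

\begin{algorithm2e}[ht]
\caption{\textsc{Reconstruct}$[E,\rsum,I,s]$}\label{alg:search}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{The oracle $\rsum$, a common independent set $I$ of size $k$, and $s\in S_I$.}
\Output{The subgraph of $D[I]$ reachable from $s$, with its sinks marked.}
\BlankLine
Set $P_s\gets s$, and put $s$ into an empty first-in first-out queue.\;
\While{the queue is nonempty}{
  Remove its first vertex $v$ and scan it as follows.\;
  \eIf{$\rsum(I\cup\{v\})-2k$ equals $2$ when $v=s$, or equals $1$ when $v\ne s$,}{
    Mark $v$, and set $a(v,z)\gets0$ for all $z$.\;
  }{
    For each $z$ opposite to $v$, compute $a(v,z)$ by \eqref{eq:subtract} if $z$ has been scanned, and by \eqref{eq:extend} if not.\;
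  }
  For each $z$ with $a(v,z)=1$ and $P_z$ undefined, set $P_z\gets P_v+z$ and enqueue $z$.\;
}
Return the scanned vertices, the arcs found, and the marks.\;
\end{algorithm2e}

\subsection{Correctness of the Reconstruction}\label{sec:correct}

We verify the two rules in turn.

\begin{lemma}\label{lem:subtract}
Equation~\eqref{eq:subtract} holds for any two opposite vertices $v$ and $z$.
\end{lemma}

\begin{proof}
Write $\{v,z\}=\{x,y\}$ with $x\notin I$ and $y\in I$. Deleting $y$ from $I+x$ preserves the rank in $\bM_i$ if $y$ lies on a circuit of $\bM_i$ within $I+x$, and lowers it by one otherwise. That is,
\[
r_1(I+x-y)=r_1(I+x)-1+a(y,x),\qquad r_2(I+x-y)=r_2(I+x)-1+a(x,y).
\]
Adding these equations gives~\eqref{eq:subtract}.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $P_v$ be a shortest $s$--$v$ path with $v\notin T_I$, and let $z$ be opposite to $v$ with $\dist(z)>\dist(v)$. Then~\eqref{eq:extend} holds.
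\end{lemma}

\begin{proof}
Put $J\coloneqq I\triangle(P_v+z)$. Then $|J|=k$ if $z\in I$, and $|J|=k+1$ if $z\notin I$. No arc leaves a sink, so $P_v$ contains no sink. Hence $P_v\subseteq\cl_2(I)$, and
\begin{equation}\label{eq:r2}
r_2(J)\le r_2(I\cup\{z\}).
\end{equation}

Suppose first that $(v,z)$ is not an arc. Since $\dist(z)>\dist(v)$, no other vertex of $P_v$ has an arc to $z$ either. If $z\in I$, this gives $J\subseteq\cl_2(I-z)$, so $\rsum(J)<2k$. If $z\notin I$, then either $z\in S_I$ and $r_1(J)\le k+1=r_1(I+z)$, or $C_1(I,z)\subseteq J$ and $r_1(J)\le k=r_1(I+z)$. Adding~\eqref{eq:r2}, we get $\rsum(J)\le\rsum(I+z)$.

Suppose now that $(v,z)$ is an arc. Then $P_v+z=x_0y_1x_1y_2\cdots$ is a shortest path, where $x_0=s$, and so no arc skips ahead along it. Among $y_1,y_2,\dots$, the element $y_j$ is therefore the last one in $C_2(I,x_{j-1})$ and, unless $y_j=z$, the first one in $C_1(I,x_j)$. Apart from $y_1,y_2,\dots$, all elements of these circuits lie in $J$. Each element of a circuit is spanned by the others, so induction on increasing $j$ gives $y_j\in\cl_2(J)$, and induction on decreasing $j$ gives $y_j\in\cl_1(J\cup\{z\})$. Thus
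\[
I\cup\{z\}\subseteq\cl_2(J)\qquad\text{and}\qquad I+s\subseteq\cl_1(J\cup\{z\}).
\]
By the first inclusion, \eqref{eq:r2} holds with equality. By the second, $J\cup\{z\}$ is independent in $\bM_1$, because $|J\cup\{z\}|=k+1=r_1(I+s)$. If $z\in I$, we obtain $\rsum(J)=2k$. If $z\notin I$, then $z$ is not a source, as an arc enters it. Hence $r_1(J)=k+1=r_1(I+z)+1$, and $\rsum(J)=\rsum(I+z)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We show by induction that each scan in Algorithm~\ref{alg:search} is correct. If all scans before that of $v$ are correct, then the algorithm has so far been an ordinary breadth-first search in $D[I]$. So $P_v$ is a shortest $s$--$v$ path, and all vertices closer to $s$ than $v$ have been scanned.

The number $\rsum(I\cup\{v\})-2k$ counts how many of $S_I$ and $T_I$ contain $v$. Since $s$ is the only source reachable from $s$, the vertex $v$ is marked exactly when it is a sink, and then no arc leaves it. Otherwise, let $z$ be opposite to $v$. If $z$ has been scanned, then $a(z,v)$ is known and Lemma~\ref{lem:subtract} applies. If not, then $\dist(z)\ge\dist(v)$. The inequality is strict because $D[I]$ is bipartite, so Lemma~\ref{lem:extend} applies.

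Each vertex is scanned at most once, and a scan makes $O(n)$ oracle calls.
\end{proof}

\subsection{The Augmentation Algorithm}\label{sec:augment}

Algorithm~\ref{alg:augment} runs the search from every element of $S_I\cup T_I$. It does not need to know which of these elements are sources.

\begin{algorithm2e}[ht]
\caption{\textsc{Augment}$[E,w,\rsum,I]$}\label{alg:augment}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{Weights $w$, the oracle $\rsum$, and an extreme set $I$ of size $k$.}
\Output{An extreme set of size $k+1$, or the answer that $I$ has maximum size.}
\BlankLine
For each $s\in E\setminus I$ with $\rsum(I+s)>2k$, run \textsc{Reconstruct}$[E,\rsum,I,s]$. If the returned graph has marked vertices, record an optimal path from $s$ to the set of these vertices.\;
If no path was recorded, report that $I$ has maximum size. Otherwise return $I\triangle P$, where $P$ is optimal among the recorded paths.\;
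\end{algorithm2e}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be extreme. The elements $s$ tried by Algorithm~\ref{alg:augment} are exactly those of $S_I\cup T_I$. For $s\in S_I$, Theorem~\ref{thm:graph} shows that an optimal $s$--$T_I$ path of $D[I]$ is recorded whenever an $s$--$T_I$ path exists. For $s\in T_I$, interchange $\bM_1$ and $\bM_2$. This swaps $S_I$ with $T_I$ and reverses $D[I]$, but it changes no answer of the oracle and hence no step of the search. So a path recorded for $s$ is then an $S_I$--$s$ path of $D[I]$ listed backwards, which has the same vertex set and cost. Consequently, if $D[I]$ has an $S_I$--$T_I$ path, then $P$ is an optimal one up to reversal, and otherwise no path is recorded. By Lemma~\ref{lem:classical}, the output is correct.

The returned graphs are explicit and have no negative cycles, again by Lemma~\ref{lem:classical}. The ordinary Bellman--Ford algorithm, applied to the pairs $(c(P),|P|)$, thus finds the required paths. It only compares signed sums of at most $n$ weights, and it runs in strongly polynomial time. Starting from $I=\emptyset$, at most $n+1$ calls to Algorithm~\ref{alg:augment} produce an extreme set of every feasible size. The heaviest of them is a maximum-weight common independent set.
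\end{proof}

\section{Reducing and Replacing the Oracle Calls}\label{sec:more}

This section is not needed for Theorem~\ref{thm:main}. A \textbf{common independence oracle} decides whether $X\in\cI_1\cap\cI_2$, and a \textbf{maximum rank oracle} returns $\rmax(X)\coloneqq\max\{r_1(X),r_2(X)\}$.

\begin{proof}[Proof of Theorem~\ref{thm:more}]
At the start of an augmentation, query $\rsum(I+x)$ and $\rsum(I+x-y)$ for all $x\notin I$ and $y\in I$. After these $O(n^2)$ calls, only the extension rule needs the oracle, once per use. The first time that any of the searches scans a vertex $v$, it finds either the out-neighborhood or the in-neighborhood of $v$ in $D[I]$, and Lemma~\ref{lem:subtract} gives the other one. A later scan of $v$ only has to choose between these two sets. If they are equal, there is nothing to decide. If not, it suffices to compute $a(v,z)$ for a single $z$ in their symmetric difference. Thus there are at most $n$ first scans with at most $n$ calls each, and at most $n^2$ later scans with at most one call each.

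For the second statement we follow~\cite[Section~5.3]{bkyy}. If $K\in\cI_1\cap\cI_2$ and $e\notin K$, then $\rsum(K+e)$ equals $\rmax(K+e)+|K|+1$ when $K+e\in\cI_1\cap\cI_2$, and $\rmax(K+e)+|K|$ otherwise. This answers the queries $I+x$ and $I+x-y$. It also answers the extension rule for $z\notin I$, since $K=I\triangle P_v$ is then a common independent set by Lemma~\ref{lem:extend} applied to the last arc of $P_v$. For $z\in I$, the extension rule just asks whether $I\triangle(P_v+z)$ is a common independent set.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The rank sum oracle determines the part of the exchangeability graph that is reachable from a source, so the weighted problem needs no oracle-specific argument about costs. The subtraction rule depends on distinguishing an exchange that is feasible in exactly one matroid from an exchange that is feasible in neither. A common independence oracle gives the same answer to both. Our method therefore leaves the following question of~\cite{bkyy} untouched, and as far as we know it is still open.

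\begin{question}
Do polynomially many calls to a common independence oracle suffice to find a common independent set of maximum size, or of maximum weight?
\end{question}

\end{document}
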